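\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{condition}{Condition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Var}{\mathrm{Var}}

\title{A Hodges--Lehmann Theorem for High-Dimensional Rank Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By the theorem of Hodges and Lehmann, Wilcoxon regression with a fixed number of predictors has efficiency at least $108/125=0.864$ relative to least squares. We prove that this guarantee survives in high dimensions. For Gaussian predictors and an arbitrary convex constraint, the Wilcoxon estimator from $n$ observations is asymptotically at least as accurate as least squares from $0.864n$ observations, provided that least squares does not interpolate and the effective dimension grows faster than $\log n$. The errors may be dependent or discrete, and no sparsity or signal strength is required. The comparison is uniform along regularization paths and therefore applies to the rank Lasso. The constant is optimal. We also find an explicit limit for the error of unconstrained Wilcoxon regression. It shows that the classical statement becomes false if sample sizes are replaced by squared errors.
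\end{abstract}

\section{Introduction}
\subsection{Motivation}

A statistician who replaces least squares by a robust method wants to know how much can be lost. For Wilcoxon regression the classical answer is due to \cite{HL56}. Every density $f$ with variance $\sigma^2$ satisfies
\begin{align}\label{eq:HL}
12\,\sigma^2\Big(\int f^2\Big)^2\geq\frac{108}{125},
\end{align}
with equality for the parabolic densities. When the number of predictors is fixed, the left side is the asymptotic efficiency of the Wilcoxon estimator relative to least squares \citep{Jur71,Jae72}. So $n$ observations analyzed by ranks are worth at least $0.864n$ observations analyzed by least squares.

This number is a main argument for rank methods in high dimensions, such as the rank Lasso \citep{WPBLW20}. There it is justified through the oracle property: the relevant predictors are recovered exactly, and the problem becomes low-dimensional. That reasoning stops when selection is imperfect, when shrinkage matters, or when the number $p$ of fitted parameters is comparable to $n$. Classical comparisons can then reverse. For example, under Laplace errors least absolute deviations loses to least squares once $p/n$ exceeds about $0.3$ \citep{EBBLY13}. To our knowledge, it has been open whether the Hodges--Lehmann guarantee holds in these regimes. We show that it does for Gaussian designs, with the same constant.

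\subsection{Contribution and outline of the paper}
Our results fall into three groups.
\begin{itemize}
\item \emph{Efficiency bound:} Under any convex constraint, ranks with $n$ observations are asymptotically no worse than least squares with $108n/125$ observations. The bound holds simultaneously over nested constraints, so it allows data-driven tuning. It has a finite-sample version for an arbitrary fixed error vector (Section~\ref{subsec:Main}).
\item \emph{Optimality:} For $p/n\to\kappa<(\pi/12)^{1/3}\approx0.64$, the limiting error of the unconstrained estimator solves one explicit equation. Hence $108/125$ cannot be improved. At equal sample sizes the ratio of squared errors can be $0.805$ (Section~\ref{subsec:Sharp}).
\item \emph{Technical results:} In high dimensions many fitted residuals are tied, and the dual solution is no longer a vector of ranks. We describe it by a convex minorant and extend \eqref{eq:HL} to the resulting scores (Section~\ref{subsec:Dual}).
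\end{itemize}
All proofs are in the Supplementary Materials.

\subsection{Prior and related work}

Efficiency results through the oracle property were obtained by \cite{WL09} and \cite{WPBLW20} for Wilcoxon regression, and by \cite{ZY08} for composite quantile regression. For $p$ proportional to $n$, \cite{EBBLY13} and \cite{DM16} characterize the error of M-estimators, and \cite{BBEY13} optimize the loss for a known error law. \cite{Bra16} and \cite{ZCB20} compare penalized robust estimators in this regime.

The closest work is that of \cite{TAH18}, who reduce the error of a general convex estimator to a scalar saddle point problem, and of \cite{Han23}, who determines the exact risk of convex constrained least squares. We share their main tool, the Gaussian min-max theorem \citep{Gor88,Sto13,TOH15}. Our benchmark for least squares is of the type introduced by \cite{Cha14}, and Lemma~\ref{lemma:LS} is a variant of Han's result. Our work differs in three ways.

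First, these characterizations concern a given model, whereas we prove one inequality for all error laws and all constraints.

Second, we need no limiting description of the signal or the constraint. One proof covers both vanishing and non-vanishing estimation errors.

Third, the Wilcoxon loss is not a sum over observations, so its score depends on the whole residual distribution. It is known that proximal maps of such losses are isotonic regressions \citep{BBSSC15,LLST19}, and convex minorants play a similar role for sticky particles \citep{BG98}. Viewing dual solutions as rank scores goes back to \cite{GJ92}. The new ingredient is the efficiency inequality for these scores.

\section{Framework and estimators}

We observe
\begin{align*}
Y_i=\alpha+\langle X_i,\beta\rangle+\varepsilon_i,\qquad i=1,\ldots,n,
\end{align*}
where $X_i\in\R^p$ has covariance $\Sigma$. We measure error by $\|v\|_\Sigma=\|\Sigma^{1/2}v\|$, where $\|\cdot\|$ is the Euclidean norm. Let $\C\subseteq\R^p$ be nonempty, closed and convex. It need not contain $\beta$. The Wilcoxon estimator is
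\begin{align*}
\hat\beta^W_n(\C)\in\arg\min_{b\in\C}D(Y-Xb),\qquad D(v):=\sum_{i<j}|v_i-v_j|.
\end{align*}
We compare it with least squares on the first $m\leq n$ observations,
\begin{align*}
\hat\beta^{LS}_m(\C)\in\arg\min_{b\in\C}\ \min_{a\in\R}\ \sum_{i=1}^m\big(Y_i-a-\langle X_i,b\rangle\big)^2.
\end{align*}
Minimizers need not be unique. Every error bound below asserts that they exist and that all of them satisfy the bound.

\begin{definition}[Localized Gaussian width]
Let $r_0(\C)=\min_{b\in\C}\|b-\beta\|_\Sigma$ and $h\sim N(0,I_p)$. For $r\geq r_0(\C)$ set
\begin{align*}
\omega_\C(r):=\E\max\big\{\langle h,\Sigma^{1/2}(b-\beta)\rangle:\ b\in\C,\ \|b-\beta\|_\Sigma\leq r\big\}.
\end{align*}
\end{definition}
This function is continuous, concave and nondecreasing, and it vanishes at $r_0(\C)$. We omit $\C$ from the notation when possible.

\section{Theoretical analysis}
\subsection{Regularity conditions}

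The dimension $p$, the parameters $\beta$ and $\Sigma$, and the constraints may all change with $n$. Let $\hat\sigma_k^2$ be the empirical variance of $\varepsilon_1,\ldots,\varepsilon_k$, with divisor $k$.

\begin{condition}[Design and constraints]\label{cond:Design}
The $X_i$ are i.i.d.\ $N(0,\Sigma)$ with $\Sigma$ positive definite, and are independent of $(\varepsilon_1,\ldots,\varepsilon_n)$. The constraints form a nonrandom family $\mathfrak C$ that is totally ordered by inclusion.
\end{condition}

\begin{condition}[Error variance]\label{cond:Errors}
There is a constant $\sigma\in(0,\infty)$ such that $\hat\sigma_n\to\sigma$ and $\hat\sigma_m\to\sigma$ in probability.
\end{condition}

The family $\mathfrak C$ may be a single set. Condition~\ref{cond:Errors} holds for every stationary ergodic sequence with finite positive variance.

\begin{condition}[No interpolation]\label{cond:NoInt}
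There are constants $c_0\in(0,1)$ and $L_0<\infty$ such that every $\C\in\mathfrak C$ has $r_0\leq L_0$ and
\begin{align*}
\omega(r)\leq(1-c_0)\sqrt{m(\sigma^2+r^2)}\qquad\text{for all }r\geq r_0.
\end{align*}
\end{condition}

This says that $\C$ is too small to fit $m$ observations exactly. Under Condition~\ref{cond:NoInt} there is a unique
\begin{align}\label{eq:rm}
r_m(\C):=\arg\min_{r\geq r_0}\Big\{\sqrt{m(\sigma^2+r^2)}-\omega(r)\Big\}.
\end{align}
Comparing with $r=r_0$ gives $c_0^2(\sigma^2+r_m^2)\leq\sigma^2+L_0^2$, so $r_m$ is bounded.

\begin{condition}[Growing effective dimension]\label{cond:Dim}
$\inf_{\C\in\mathfrak C}\,n\,r_m^2(\C)/\log n\to\infty$.
\end{condition}

The number $r_m$ is the error of least squares.

\begin{lemma}[Least squares benchmark]\label{lemma:LS}
Suppose that $\liminf m/n>0$ and that Conditions~\ref{cond:Design}--\ref{cond:Dim} hold. Then $\|\hat\beta^{LS}_m(\C)-\beta\|_\Sigma/r_m(\C)\to1$ in probability, uniformly over $\C\in\mathfrak C$.
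\end{lemma}

\subsection{Examples}

\begin{example}[No constraint]\label{ex:Free}
If $\C=\R^p$, then $\omega(r)=r\sqrt{\tilde p}$ with $\tilde p=(\E\|h\|)^2\in[p-1,p]$, and $r_m^2=\sigma^2\tilde p/(m-\tilde p)$. Conditions~\ref{cond:NoInt} and~\ref{cond:Dim} hold if $p/\log n\to\infty$ and $\limsup p/m<1$.
\end{example}

\begin{example}[Structured signals]
Suppose that $\beta\in\C$, and let $w$ be the Gaussian width of the unit ball of the cone generated by $\Sigma^{1/2}(\C-\beta)$. Then $\omega(r)\leq wr$, so Condition~\ref{cond:NoInt} holds if $w\leq(1-c_0)\sqrt m$. For $\Sigma=I_p$, an $s$-sparse $\beta$ and the $\ell_1$-ball of radius $\|\beta\|_1$, one has $w^2=O(s\log(ep/s))$ \citep{CRPW12}.
\end{example}

\begin{example}[The Lasso path under arbitrary correlation]
Suppose that $\Sigma_{jj}\leq1$ for all $j$ and $\|\beta\|_\Sigma\leq L_0$. The $\ell_1$-ball of radius $R$ has $\omega(r)\leq R\sqrt{2\log(2p)}$. Hence Condition~\ref{cond:NoInt} holds for all $R\leq(1-c_0)\sigma\sqrt{m/(2\log(2p))}$. No sparsity or restricted eigenvalue condition is involved.
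\end{example}

In the last two examples, Condition~\ref{cond:Dim} excludes only constraints for which $r_m^2$ is of order $(\log n)/n$ or smaller.

\subsection{The efficiency bound}\label{subsec:Main}

\begin{theorem}[Hodges--Lehmann theorem in high dimensions]\label{thm:Main}
Let $m=\lfloor108n/125\rfloor$ and suppose that Conditions~\ref{cond:Design}--\ref{cond:Dim} hold. For every $\eta>0$,
\begin{align*}
\Pp\Big\{\|\hat\beta^W_n(\C)-\beta\|_\Sigma\leq(1+\eta)\|\hat\beta^{LS}_m(\C)-\beta\|_\Sigma\ \text{ for all }\C\in\mathfrak C\Big\}\to1.
\end{align*}
\end{theorem}

The uniformity in $\C$ transfers the result to penalized estimators. With $J=\|\cdot\|_1$, the next corollary compares the rank Lasso with the Lasso.

\begin{corollary}[Penalized estimators]\label{cor:Pen}
Let $J:\R^p\to\R$ be convex and $\mathcal R\subset(\inf J,\infty)$. Suppose that the sets $\{J\leq R\}$, $R\in\mathcal R$, satisfy the conditions of Theorem~\ref{thm:Main}. Let $\tilde\beta$ be a $J$-penalized least squares estimator from $m$ observations, tuned in any way such that $\Pp\{J(\tilde\beta)\in\mathcal R\}\to1$. Then for every $\eta>0$, with probability tending to one, there are $\mu\geq0$ and a minimizer $\hat\beta$ of $D(Y-Xb)+\mu J(b)$ with $\|\hat\beta-\beta\|_\Sigma\leq(1+\eta)\|\tilde\beta-\beta\|_\Sigma$.
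\end{corollary}

Finding $\hat\beta$ requires no oracle, since it is the Wilcoxon estimator under the constraint $J(b)\leq J(\tilde\beta)$. Theorem~\ref{thm:Main} follows from a bound that assumes nothing about the distribution of the errors.

\begin{theorem}[Finite-sample bound]\label{thm:Finite}
Let $m=\lfloor108n/125\rfloor$, $\delta_n=\sqrt{(\log n)/n}$ and $L\geq1$. Suppose that Condition~\ref{cond:Design} holds and that $\varepsilon\in\R^n$ is fixed, with $\hat\sigma=\hat\sigma_n>0$. There are $C$ and $n_0$, depending only on $L$, such that for $n\geq n_0$ the following holds with probability at least $1-1/n$. For every $\C\in\mathfrak C$ and every $a\in[r_0,L\hat\sigma]$ with
\begin{align}\label{eq:a}
\omega(a)\leq\sqrt{m(\hat\sigma^2+a^2)}\qquad\text{and}\qquad\omega'_+(a)\leq\frac{\sqrt m\,a}{\sqrt{\hat\sigma^2+a^2}},
\end{align}
we have $\|\hat\beta^W_n(\C)-\beta\|_\Sigma\leq a+C\big(\sqrt{a\hat\sigma\delta_n}+\hat\sigma\delta_n\big)$.
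\end{theorem}

Here $\omega'_+$ is the right derivative. The second inequality in \eqref{eq:a} is the first-order condition of \eqref{eq:rm}, with $\hat\sigma$ in place of $\sigma$.

\subsection{Exact limits and optimality of the constant}\label{subsec:Sharp}

\begin{theorem}[Limiting error without constraints]\label{thm:Exact}
Let $\C=\R^p$ and suppose that Condition~\ref{cond:Design} holds. Let the errors be i.i.d.\ from a fixed law with finite variance $\sigma^2$, and let $p/n\to\kappa$, where
\begin{align*}
\frac3\pi\,\Pp\{\varepsilon_1=\varepsilon_2\}^2<\kappa<\Big(\frac{\pi}{12}\Big)^{1/3}.
\end{align*}
Then $\|\hat\beta^W_n-\beta\|_\Sigma\to r_*$ in probability, where $r_*>0$ is the unique solution of
\begin{align}\label{eq:rstar}
\E\exp\Big(-\frac{(\varepsilon_1-\varepsilon_2)^2}{4r_*^2}\Big)=\sqrt{\frac{\pi\kappa}{3}}.
\end{align}
\end{theorem}

By Example~\ref{ex:Free}, least squares with $\lfloor\rho n\rfloor$ observations, $\kappa<\rho\leq1$, has limiting squared error $\kappa\sigma^2/(\rho-\kappa)$. For normal errors, \eqref{eq:rstar} gives $r_*^2=\kappa\sigma^2/(3/\pi-\kappa)$. So the classical efficiency $3/\pi$ persists throughout this range of $\kappa$.

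\begin{corollary}[Optimality]\label{cor:Sharp}
Theorem~\ref{thm:Main} is false if $108/125$ is replaced by any $\rho\in(108/125,1]$.
\end{corollary}

In fixed dimension, ratios of sample sizes and ratios of variances agree. In high dimensions only the former obey the bound.

\begin{example}[Failure for ratios of squared errors]
Let the errors be $\pm1$ with equal probability and let $\kappa=1/2$. Least squares with all $n$ observations has limiting squared error $1$. By \eqref{eq:rstar},
\begin{align*}
1/r_*^2=-\log\big(\sqrt{2\pi/3}-1\big)\approx0.805<0.864.
\end{align*}
\end{example}

\subsection{Duality theory for the Wilcoxon program}\label{subsec:Dual}

\begin{definition}[Pooled rank score]
Let $F$ be a distribution function with finite mean and let $\lambda>0$. Let $\underline V$ be the greatest convex minorant of
\begin{align*}
V(y):=\frac{y^2}{2}-\frac\lambda2\int|y-x|\,dF(x).
\end{align*}
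Set $\gamma_{F,\lambda}=\underline V'$ and $\psi_{F,\lambda}(y)=y-\gamma_{F,\lambda}(y)$. We call $y$ a contact point if $V(y)=\underline V(y)$.
\end{definition}

If $F$ has a density bounded by $1/\lambda$, then $V$ is convex and $\psi_{F,\lambda}=\lambda(F-1/2)$ is the Wilcoxon score. Otherwise the steep parts of that score are replaced by segments of slope one.

\begin{lemma}[Dual characterization]\label{lemma:Dual}
Write $\psi=\psi_{F,\lambda}$ and $\gamma=\gamma_{F,\lambda}$.
\begin{itemize}
\item[(i)] Both functions are nondecreasing and $1$-Lipschitz, and $|\psi|\leq\lambda/2$. Moreover, $\|\psi_{F,\lambda}-\psi_{G,\lambda}\|_\infty\leq\lambda\|F-G\|_\infty$.
\item[(ii)] At contact points, $F$ is continuous and $\psi=\lambda(F-1/2)$. The other points form bounded open intervals, on each of which $\gamma$ is constant and $\psi'=1$.
\item[(iii)] We have $\int\psi\,dF=0$ and
\begin{align*}
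\Lambda(y):=\int_{(-\infty,y]}\psi\,dF+\frac\lambda2F(y)\big(1-F(y)\big)\geq0,
\end{align*}
with equality at contact points.
\item[(iv)] If $F$ is the empirical distribution of a vector $z\in\R^n$ with distinct entries, then $(\gamma(z_i))_{i\leq n}$ minimizes $\frac12\|z-v\|^2+\frac{\lambda}{2n}D(v)$ over $v\in\R^n$.
\end{itemize}
\end{lemma}

The key fact is that pooling cannot push the efficiency below the classical bound.

\begin{lemma}[Hodges--Lehmann inequality for pooled scores]\label{lemma:Pooled}
Let $W\sim F$ have finite variance and a bounded positive density. For every $\lambda>0$ and $\psi=\psi_{F,\lambda}$,
\begin{align*}
\frac{\big(\E\psi'(W)\big)^2\,\Var(W)}{\E\psi^2(W)}\geq\frac{108}{125}.
\end{align*}
\end{lemma}

We use this inequality through a geometric consequence. Let $P$ be the orthogonal projection of $\R^n$ onto $E=\{v:\sum_iv_i=0\}$. For a norm $N$ on $E$ and $t\geq0$, set $A_t=\{v\in E:N(v)\leq t\}$ and
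\begin{align*}
s_t(z):=\max_{u\in E,\ \|u\|=1}\Big\{\langle u,z\rangle-\max_{v\in A_t}\langle u,v\rangle\Big\},\qquad d_t(r):=\E\,s_t(\varepsilon+rg).
\end{align*}
Here $g\sim N(0,I_n)$ and $\varepsilon$ is held fixed. The function $s_t$ is the signed distance from $Pz$ to the boundary of $A_t$ in $E$, negative inside. It is convex and $1$-Lipschitz.

\begin{lemma}[Growth of the distance to a Wilcoxon ball]\label{lemma:Growth}
Let $N=D$ and $n\geq2$. There is an absolute constant $C$ such that for all $\varepsilon\in\R^n$, $t\geq0$ and $0\leq a<b$,
\begin{align*}
d_t(b)-d_t(a)\geq\sqrt{\frac{108n}{125}}\Big(\sqrt{\hat\sigma_n^2+b^2}-\sqrt{\hat\sigma_n^2+a^2}\Big)-C(b-a)\sqrt{\log n}.
\end{align*}
\end{lemma}

For the Euclidean norm and $m$ observations, the increment is close to the same expression with factor $\sqrt m$. This is where the ratio of sample sizes comes from.

\section{Discussion}

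The Hodges--Lehmann constant needs neither low dimension nor the oracle property. Three questions lie outside our results. First, the proof uses Gaussian predictors, and we make no claim for other designs. Second, we do not treat constraints large enough for least squares to interpolate. Third, Corollary~\ref{cor:Pen} matches the two estimators by the value of the penalty. It does not analyze the pivotal tuning rule of \cite{WPBLW20}.

\newpage
\appendix
\begin{center}\Large Supplementary Materials\end{center}

\section{Overview and notation}

Section~\ref{sec:Gauss} states a lemma that locates an estimator from the function $d_t-\omega$. Section~\ref{sec:Proofs} proves the three lemmas of Section~\ref{subsec:Dual} and then the remaining results of the main text. Section~\ref{sec:ProofLoc} proves the localization lemma.

Put $T=\Sigma^{1/2}(\C-\beta)$ and $G=-X\Sigma^{-1/2}$, so that $G$ has i.i.d.\ standard normal entries. The point $w\in T$ has estimation error $\|w\|$ and centered residual $P(\varepsilon+Gw)$. Both estimators minimize $N(P(\varepsilon+Gw))$ over $T$. For Wilcoxon regression $N=D$. For least squares $N=\|\cdot\|$ and the sample size is $m$. We write $B(r)$ for the closed ball of radius $r$ about the origin, and $q(r)=\sqrt{\hat\sigma^2+r^2}$, where $\hat\sigma$ refers to the sample in use.

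\section{Results from Gaussian process theory}\label{sec:Gauss}

A $K$-Lipschitz function of a standard normal vector has variance at most $K^2$, and exceeds its mean by $x$ with probability at most $e^{-x^2/(2K^2)}$. The projection of $g\sim N(0,I_n)$ onto the cone of nondecreasing sequences has mean squared norm $\sum_{i\leq n}1/i$ \citep{ALMT14}. We also use the following theorem.

\begin{lemma}[Gaussian min-max theorem; \citealp{Gor88,TOH15}]\label{lemma:CGMT}
Let $S_w\subset\R^p$ and $S_u\subset\R^n$ be compact, and let $\Psi$ be continuous on $S_w\times S_u$. For independent standard normal $G$, $g$ and $h$ define
\begin{align*}
\Phi&=\min_{w\in S_w}\max_{u\in S_u}\ \langle u,Gw\rangle+\Psi(w,u),\\
\phi&=\min_{w\in S_w}\max_{u\in S_u}\ \|w\|\langle g,u\rangle-\|u\|\langle h,w\rangle+\Psi(w,u).
\end{align*}
Then $\Pp\{\Phi<c\}\leq2\Pp\{\phi\leq c\}$ for all $c\in\R$. If both sets are convex and $\Psi$ is convex in $w$ and concave in $u$, then also $\Pp\{\Phi>c\}\leq2\Pp\{\phi\geq c\}$.
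\end{lemma}

Letting $c\downarrow0$ gives $\Pp\{\Phi\leq0\}\leq2\Pp\{\phi\leq0\}$ and, in the convex case, $\Pp\{\Phi>0\}\leq2\Pp\{\phi>0\}$.

\begin{lemma}[Localization]\label{lemma:Loc}
Suppose that Condition~\ref{cond:Design} holds, that $\varepsilon$ is fixed with $\hat\sigma_n\leq2$, and that $n$ exceeds an absolute constant. Let $N$ be a norm on $E$ and $x=50\sqrt{\log n}$. With probability at least $1-1/n$, the following holds for all $\C\in\mathfrak C$, $t\geq0$ and $a,b\in[r_0,n]$ such that $|a-b|\geq1/n$ and
\begin{align}\label{eq:Loc}
d_t(a)-\omega(a)\leq-x(a\vee b),\qquad d_t(b)-\omega(b)\geq x(a\vee b).
\end{align}
\begin{itemize}
\item[(i)] If $b>a$, then $N(P(\varepsilon+Gw))$ attains its minimum over $T$, and every minimizer has $\|w\|\leq b$.
\item[(ii)] If $b<a$, then every minimizer has $\|w\|\geq b-n^{-2}$.
\end{itemize}
\end{lemma}

The map $t\mapsto d_t(a)$ is continuous and decreases to $-\infty$. So whenever $d_0(a)\geq\omega(a)$, we can choose $t$ to make $d_t(a)-\omega(a)$ equal to any negative number. Since $s_0(z)=\|Pz\|$, the variance bound above gives
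\begin{align}\label{eq:d0}
nq^2(r)-2r^2\leq d_0^2(r)\leq nq^2(r).
\end{align}

\section{Proofs of the results in the main text}\label{sec:Proofs}

\begin{proof}[\textbf{Proof of Lemma~\ref{lemma:Dual}}]
\textbf{Proof of (i).} The function $V(y)-y^2/2$ is concave, so $V(y+s)+V(y-s)\leq2V(y)+s^2$. The value $\underline V(y)$ is the infimum of $\sum_k\theta_kV(y_k)$ over convex combinations $y=\sum_k\theta_ky_k$. Shifting all $y_k$ by $\pm s$ shows that $\underline V$ satisfies the same inequality. Thus $\underline V$ and $y^2/2-\underline V$ are both convex. Hence $\underline V$ is differentiable, and $\gamma$ and $\psi$ are nondecreasing and $1$-Lipschitz.

The slope of a greatest convex minorant is given by the max-min formula
\begin{align*}
\gamma(y)=\sup_{a<y}\ \inf_{b\geq y}\ \frac1{b-a}\int_a^b\Big(s-\lambda\big(F(s)-\tfrac12\big)\Big)ds.
\end{align*}
This gives the stability bound. Replacing $F-1/2$ by zero turns the right side into $y$, so $|\psi|\leq\lambda/2$.

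\textbf{Proof of (ii).} Let $H=V-\underline V\geq0$. Its one-sided derivatives are $H'_\pm(y)=\psi(y)-\lambda(F(y\pm)-1/2)$. Since $H-y^2/2$ is concave,
\begin{align*}
0\leq H(y+s)\leq H(y)+H'_\pm(y)s+s^2/2\qquad\text{for all }s.
\end{align*}
Therefore
\begin{align}\label{eq:Glaeser}
H\geq(H'_\pm)^2/2.
\end{align}
At a contact point both derivatives vanish, which is the first claim. On each component of $\{H>0\}$ the minorant is affine, so $\psi'=1$. The components are bounded because $\psi$ is bounded.

\textbf{Proof of (iii).} Let $F^\circ(y)$ be the average of $F(y-)$ and $F(y)$. We have $dH'_+=\psi'dy-\lambda\,dF$, and $H'=H'\psi'$ almost everywhere by (ii). The product rule for functions of bounded variation gives
\begin{align*}
d\Big(H-\tfrac12(H'_+)^2\Big)=\lambda\Big(\psi-\lambda\big(F^\circ-\tfrac12\big)\Big)dF=\lambda\,d\Lambda.
\end{align*}
There are contact points tending to $-\infty$, and $\Lambda(-\infty)=0$. Hence $\lambda\Lambda=H-(H'_+)^2/2$. By \eqref{eq:Glaeser} this is nonnegative, and it vanishes at contact points. Letting $y\to\infty$ along contact points gives $\int\psi\,dF=0$.

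\textbf{Proof of (iv).} Assume that $z_1<\cdots<z_n$, and put $S_j=\sum_{i\leq j}\psi(z_i)$. By (iii), $S_n=0$ and $-S_j\leq\frac\lambda{2n}j(n-j)$. Equality holds if $\gamma(z_j)<\gamma(z_{j+1})$, because there is then a contact point in $(z_j,z_{j+1})$. For any $v\in\R^n$, rearrangement and summation by parts give
\begin{align*}
\sum_i\psi(z_i)v_i\leq-\sum_{j<n}S_j\big(v_{(j+1)}-v_{(j)}\big)\leq\frac\lambda{2n}\sum_{j<n}j(n-j)\big(v_{(j+1)}-v_{(j)}\big)=\frac\lambda{2n}D(v).
\end{align*}
Both inequalities are equalities at $v=(\gamma(z_i))_i$. So at this $v$, the vector $z-v$ is a subgradient of $\frac\lambda{2n}D$. This is the optimality condition.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lemma:Pooled}}]
We construct a second random variable whose classical Wilcoxon efficiency is at most the ratio in the lemma. Let $f$ be the density of $W$, and set
\begin{align*}
U=F(W)-\tfrac12,\qquad\tau(y)=\gamma(y)+\lambda\big(F(y)-\tfrac12\big),\qquad\widetilde W=\tau(W)=\gamma(W)+\lambda U.
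\end{align*}

\textbf{The mean slope.} The map $\tau$ is Lipschitz, with $\tau'\geq\lambda f>0$. So $\widetilde W$ has a density $\tilde f$ with $\tilde f\circ\tau=f/\tau'$. Off the contact set, $\tau'=\lambda f$ and $\psi'=1$. On the contact set, $\tau(y)=y$ and $\psi=\lambda(F-1/2)$, so $\tau'=1$ and $\psi'=\lambda f$ almost everywhere there. In both cases $\psi'=\lambda f/\tau'$. Hence
\begin{align}\label{eq:Slope}
\E\psi'(W)=\lambda\,\E\tilde f(\widetilde W)=\lambda\int\tilde f^2.
\end{align}

\textbf{The variances.} Since $F$ is continuous, $d\Lambda=(\psi-\lambda(F-1/2))\,dF$. This measure vanishes on the contact set. It has total mass zero on each complementary interval, where $\gamma$ is constant. Thus $\E[\gamma(W)\psi(W)]=\lambda\E[\gamma(W)U]$. As $\psi(W)$ and $U$ have mean zero,
\begin{align*}
\Var(W)=\E\psi^2(W)+Q,\qquad\Var(\widetilde W)=\lambda^2/12+Q,
\end{align*}
where $Q=\Var(\gamma(W))+2\lambda\E[\gamma(W)U]$. We have $Q\geq0$ because $\gamma$ is nondecreasing. Integration by parts gives
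\begin{align*}
\E\big[\psi(W)(\psi(W)-\lambda U)\big]=-\int\Lambda\psi'\,dy\leq0.
\end{align*}
By the Cauchy--Schwarz inequality, $\E\psi^2(W)\leq\lambda^2\E U^2=\lambda^2/12$.

\textbf{Conclusion.} It follows that $\Var(W)/\E\psi^2(W)\geq12\Var(\widetilde W)/\lambda^2$. By \eqref{eq:Slope}, the ratio in the lemma is at least $12\Var(\widetilde W)(\int\tilde f^2)^2$. Now apply \eqref{eq:HL} to $\tilde f$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lemma:Growth}}]
We may assume that $\varepsilon$ is centered. Since $d_t$ is $\sqrt n$-Lipschitz, we may also assume that $n$ is large. Fix $r>0$. Put $z=\varepsilon+rg$, which almost surely has distinct entries, and let $F_n$ be its empirical distribution. Write $\hat\psi=\psi_{F_n,\lambda}$ and $\xi_\lambda=(\hat\psi(z_i))_{i\leq n}$.

\textbf{Ansatz.} We claim that $s_t$ has a subgradient at $z$ of the form $u_r=\xi_\lambda/\|\xi_\lambda\|$, for some random $\lambda>0$.

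If $D(z)>t$, the projection of $Pz$ onto $A_t$ minimizes $\frac12\|Pz-v\|^2+\frac\lambda{2n}D(v)$ for some $\lambda>0$. For $t>0$ this follows from Lagrange duality, and for $t=0$ any large $\lambda$ works. By Lemma~\ref{lemma:Dual}(iv), the residual of this projection is $\xi_\lambda$. This proves the claim, and in this case $s_t(z)=\|\xi_\lambda\|$.

If $D(z)\leq t$, recall that $D(v)$ is the maximum of $\langle c,v\rangle$ over all permutations $c$ of $(2i-n-1)_{i\leq n}$. These vectors have equal norms. So the face of $A_t$ nearest to $Pz$ has as its normal the centered rank vector of $z$. That vector is proportional to $\xi_\lambda$ for all small $\lambda$.

By convexity, $d_t(b)-d_t(a)=\int_a^b\E\langle u_r,g\rangle\,dr$. It therefore suffices to prove
\begin{align}\label{eq:Goal}
\E\,\inf_{\lambda>0}\frac{\langle\xi_\lambda,g\rangle}{\|\xi_\lambda\|}\geq\sqrt{\frac{108n}{125}}\,\frac r{q(r)}-C\sqrt{\log n}.
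\end{align}

\textbf{A high probability event.} Let $W=\varepsilon_I+rZ$, with $I$ uniform on $\{1,\ldots,n\}$ and $Z\sim N(0,1)$ independent. Let $F$ be its distribution function, and note that $\Var(W)=q^2(r)$. Define
\begin{align*}
\Delta&=\|F_n-F\|_\infty\vee\sup_y\Big|\frac1n\sum_ig_i\mathbf 1\{z_i\leq y\}-\E\big[Z\mathbf 1\{W\leq y\}\big]\Big|,\\
\Xi&=\max\big\{-\langle v,g\rangle:\ \|v\|\leq1,\ v_i\leq v_j\text{ whenever }\varepsilon_i\leq\varepsilon_j\big\}.
\end{align*}
With probability at least $1-C/n$,
\begin{align}\label{eq:Event}
\begin{gathered}
\Delta\leq C\sqrt{(\log n)/n},\qquad\Xi\leq C\sqrt{\log n},\\
0.99n\leq\|g\|^2\leq2n,\qquad\sum_ig_i^4\leq4n,\qquad\|z\|\leq1.01\sqrt n\,q(r).
\end{gathered}
\end{align}
The second line follows from Chebyshev's inequality. The bound on $\Xi$ follows from the facts at the start of Section~\ref{sec:Gauss}. For $\Delta$, consider the processes $n^{-1}\sum_ik(g_i)\mathbf 1\{z_i\leq y\}$, where $k(s)$ is $1$, $s^+$ or $s^-$. Each is nondecreasing in $y$ and has a continuous mean bounded by one. Its summands are independent and uniformly sub-Gaussian. A union bound over $n+1$ points of $[-\infty,\infty]$, between which the mean grows by at most $1/n$, gives the claim.

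We work on the event \eqref{eq:Event}. Let $\zeta=10^{-6}$, so that $\Delta\leq\zeta/4$ for large $n$. Write $\psi=\psi_{F,\lambda}$. The functions $\hat\psi$ and $\hat\psi^2$ have total variation at most $\lambda$ and $\lambda^2/2$, and $\|\hat\psi-\psi\|_\infty\leq\lambda\Delta$ by Lemma~\ref{lemma:Dual}(i). Integration by parts gives, simultaneously for all $\lambda>0$,
\begin{align}\label{eq:Approx}
\Big|\frac{\langle\xi_\lambda,g\rangle}n-\E[\psi(W)Z]\Big|\leq3\lambda\Delta,\qquad\Big|\frac{\|\xi_\lambda\|^2}n-\E\psi^2(W)\Big|\leq2\lambda^2\Delta.
\end{align}

\textbf{Case 1: $\|\xi_\lambda\|^2\geq\zeta n\lambda^2$.} Gaussian integration by parts gives $\E[\psi(W)Z]=r\E\psi'(W)$. By \eqref{eq:Approx},
\begin{align}\label{eq:Case1}
\bigg|\frac{\langle\xi_\lambda,g\rangle}{\sqrt n\,\|\xi_\lambda\|}-\frac{r\,\E\psi'(W)}{\sqrt{\E\psi^2(W)}}\bigg|\leq\Big(\frac3{\sqrt\zeta}+\frac2\zeta\Big)\Delta.
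\end{align}
By Lemma~\ref{lemma:Pooled}, the second fraction on the left is at least $\sqrt{108/125}\;r/q(r)$.

\textbf{Case 2: $\|\xi_\lambda\|^2<\zeta n\lambda^2$.} We show that almost all observations are pooled. Let $y$ be a contact point for $F_n$ and put $\theta=F_n(y)$. By Lemma~\ref{lemma:Dual}(iii),
\begin{align*}
\frac{n\lambda}2\theta(1-\theta)=\Big|\sum_i\hat\psi(z_i)\big(\mathbf 1\{z_i\leq y\}-\theta\big)\Big|\leq\|\xi_\lambda\|\sqrt{n\theta(1-\theta)}.
\end{align*}
Hence $\theta\wedge(1-\theta)<8\zeta$. The point $z_{(\lceil n/2\rceil)}$ is an atom of $F_n$, so it lies in an interval $\mathcal I$ between two contact points on which $\hat\psi'=1$. At most $16\zeta n$ of the $z_i$ lie outside $\mathcal I$.

If $\varepsilon_i\notin\mathcal I$, then $N(\varepsilon_i,r^2)$ gives mass at least $1/2$ to the complement of $\mathcal I$. The $F$-mass of that complement is at most $16\zeta+2\Delta$. So at most $(32\zeta+4\Delta)n$ of the $\varepsilon_i$ lie outside $\mathcal I$. Thus the set $\mathcal B=\{i:z_i\notin\mathcal I\text{ or }\varepsilon_i\notin\mathcal I\}$ has at most $10^{-4}n$ elements. Decompose
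\begin{align*}
\langle\xi_\lambda,g\rangle=\sum_i\big(\hat\psi(z_i)-\hat\psi(\varepsilon_i)\big)g_i+\sum_i\hat\psi(\varepsilon_i)g_i=\mathbf I+\mathbf{II}.
\end{align*}

\textbf{Bound on $\mathbf I$.} Every summand is nonnegative, and it equals $rg_i^2$ for $i\notin\mathcal B$. Hence
\begin{align*}
\mathbf I\geq r\Big(\|g\|^2-\big(|\mathcal B|\textstyle\sum_ig_i^4\big)^{1/2}\Big)\geq0.97nr.
\end{align*}

\textbf{Bound on $\mathbf{II}$.} The vector $(\hat\psi(\varepsilon_i))_i$ is ordered like $\varepsilon$ and has norm at most $\|\xi_\lambda\|+r\|g\|$. So for large $n$, $\mathbf{II}\geq-\Xi\|\xi_\lambda\|-0.01nr$.

The vector $\xi_\lambda$ is centered and $\hat\psi$ is $1$-Lipschitz, so $\|\xi_\lambda\|\leq\|z\|$. In Case 2 we therefore obtain
\begin{align*}
\frac{\langle\xi_\lambda,g\rangle}{\|\xi_\lambda\|}\geq\frac{0.96}{1.01}\sqrt n\,\frac r{q(r)}-\Xi,\qquad\text{where }\ \frac{0.96}{1.01}>0.95>\sqrt{\frac{108}{125}}.
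\end{align*}

\textbf{Conclusion.} On the event \eqref{eq:Event}, the infimum in \eqref{eq:Goal} is at least the right side of \eqref{eq:Goal}. Off this event it is at least $-\|g\|$. By the Cauchy--Schwarz inequality, the exceptional event changes the expectation by at most a constant. This proves \eqref{eq:Goal}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:Finite}}]
Rescale so that $\hat\sigma=1$, and work on the event of Lemma~\ref{lemma:Loc} with $N=D$. Put $b=a+C(\sqrt{a\delta_n}+\delta_n)$, with $C$ chosen below. For large $n$ we have $b\leq L+1$ and $m\leq n-2$. By \eqref{eq:d0} and \eqref{eq:a},
\begin{align*}
d_0(a)\geq\sqrt{n-2}\,q(a)\geq\omega(a).
\end{align*}
So we can choose $t$ with $d_t(a)-\omega(a)=-xb$. Concavity and \eqref{eq:a} give $\omega(b)-\omega(a)\leq\sqrt m\,q'(a)(b-a)$. By Lemma~\ref{lemma:Growth}, with its constant denoted by $C_1$,
\begin{align*}
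d_t(b)-\omega(b)\geq-xb+\sqrt m\,\big\{q(b)-q(a)-q'(a)(b-a)\big\}-C_1b\sqrt{\log n}.
\end{align*}
Since $q''(r)=(1+r^2)^{-3/2}$, the braces are at least $c_L(b-a)^2$ for some $c_L>0$. For $C\geq2$ we have $(b-a)^2\geq C\delta_nb/2$. So the right side exceeds $xb$ once $C$ is large in terms of $L$. Lemma~\ref{lemma:Loc}(i) completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lemma:LS}}]
Rescale so that $\sigma=1$, condition on the errors, and fix $\eta\in(0,1)$. We apply Lemma~\ref{lemma:Loc} with sample size $m$, $\hat\sigma=\hat\sigma_m$ and $N=\|\cdot\|$. Here $d_t=d_0-t$, and $|d_0(r)-\sqrt m\,q(r)|\leq2r$ by \eqref{eq:d0}. Consider the two choices
\begin{align*}
a=(1\vee\hat\sigma)r_m,\quad b=(1+\eta)a\qquad\text{and}\qquad a=(1\wedge\hat\sigma)r_m,\quad b=(1-\eta)a.
\end{align*}
In the second we may assume that $b\geq r_0$, since otherwise every point of $T$ has norm greater than $b$.

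Optimality in \eqref{eq:rm} gives $\omega'_+(r_m)\leq\sqrt m\,r_m/\sqrt{1+r_m^2}$. If $r_m>r_0$, the left derivative satisfies the reverse inequality. Moreover, $q'(a)$ is an increasing function of $a/\hat\sigma$. By concavity of $\omega$, both choices therefore satisfy $\omega(b)-\omega(a)\leq\sqrt m\,q'(a)(b-a)$.

Condition~\ref{cond:NoInt} and \eqref{eq:d0} give $d_0(a)\geq\omega(a)$ when $m$ is large and $\hat\sigma$ is close to one. Choose $t$ so that the first inequality in \eqref{eq:Loc} is an equality. As $r_m$ is bounded, there is a constant $c>0$ such that
\begin{align*}
d_t(b)-\omega(b)\geq c\sqrt m\,\eta^2a^2-(x+4)(a\vee b).
\end{align*}
By Condition~\ref{cond:Dim}, this eventually exceeds $x(a\vee b)$, uniformly over $\mathfrak C$. Parts (i) and (ii) of Lemma~\ref{lemma:Loc} give the upper and the lower bound.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:Main}}]
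Condition on the errors and take $a=(1\vee\hat\sigma_n/\sigma)\,r_m$. By Conditions~\ref{cond:Errors} and~\ref{cond:NoInt}, with probability tending to one, $a/\hat\sigma_n$ is bounded and the first inequality in \eqref{eq:a} holds for all $\C\in\mathfrak C$. The second holds because
\begin{align*}
\omega'_+(a)\leq\omega'_+(r_m)\leq\frac{\sqrt m\,r_m}{\sqrt{\sigma^2+r_m^2}}\leq\frac{\sqrt m\,a}{\sqrt{\hat\sigma_n^2+a^2}}.
\end{align*}
By Theorem~\ref{thm:Finite} and Condition~\ref{cond:Dim}, the Wilcoxon error is at most $(1+o_P(1))r_m$, uniformly over $\mathfrak C$. Combine this with Lemma~\ref{lemma:LS}.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:Pen}}]
The estimator $\tilde\beta$ solves the least squares problem over $\C=\{J\leq J(\tilde\beta)\}$, and this set belongs to the family with probability tending to one. Take $\hat\beta=\hat\beta^W_n(\C)$ and apply Theorem~\ref{thm:Main}. Since $J(\tilde\beta)>\inf J$, Slater's condition provides the multiplier $\mu$.
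\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:Exact}}]
Rescale so that $\sigma=1$ and condition on the errors. We use the notation from the proof of Lemma~\ref{lemma:Growth}. Let $f$ be the density of $W=\varepsilon_I+rZ$, and define
\begin{align*}
\vartheta_n(r):=\sqrt{12}\,r\int f^2=\sqrt{\frac3\pi}\,\frac1{n^2}\sum_{i,j}\exp\Big(-\frac{(\varepsilon_i-\varepsilon_j)^2}{4r^2}\Big).
\end{align*}
By the strong law for U-statistics and monotonicity in $r$, $\vartheta_n$ converges almost surely, locally uniformly on $(0,\infty)$, to
\begin{align*}
\vartheta(r)=\sqrt{3/\pi}\;\E\exp\big(-(\varepsilon_1-\varepsilon_2)^2/(4r^2)\big).
\end{align*}
This function is continuous and increases strictly from $\sqrt{3/\pi}\,\Pp\{\varepsilon_1=\varepsilon_2\}$ to $\sqrt{3/\pi}$. So $\vartheta(r_*)=\sqrt\kappa$ has a unique solution. Also, $\omega(r)=r\sqrt n(\sqrt\kappa+o(1))$. By \eqref{eq:d0} we can choose $t$ with $d_t(r_*)=\omega(r_*)-2xr_*$.

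\textbf{The population score is not pooled.} The function $\log f(y)+y^2/(2r^2)$ is convex. If $f$ attains its maximum $M$ at $y_0$, it follows that $f(y)\geq Me^{-(y-y_0)^2/(2r^2)}$. Hence $\int f^2\geq\sqrt\pi\,rM^2$. With $\lambda_1=1/M$, this reads
\begin{align*}
\frac{\lambda_1^2}{12}\geq\sqrt{\frac\pi{12}}\,\frac{r^2}{\vartheta_n(r)}.
\end{align*}
At $r=r_*$, the limit of the right side exceeds $\kappa r_*^2$, because $\kappa^3<\pi/12$. So for every small $\eta>0$, all large $n$ and all $|r-r_*|\leq\eta r_*$,
\begin{align}\label{eq:l1}
\lambda_1/\sqrt{12}\geq(\sqrt\kappa+3\eta)\,r_*.
\end{align}
For $\lambda\leq\lambda_1$ we have $\psi=\lambda(F-1/2)$. Thus $\E\psi^2(W)=\lambda^2/12$, and the second fraction in \eqref{eq:Case1} equals $\vartheta_n(r)$.

Fix $r$ in the above range. Since $d_t$ is $\sqrt n$-Lipschitz, Gaussian concentration gives $s_t(z)\leq\sqrt n(\sqrt\kappa+2\eta)r_*$ with probability at least $1-1/n$. On the event \eqref{eq:Event}, this bound is smaller than $\|\xi_{\lambda_1}\|$, by \eqref{eq:Approx} and \eqref{eq:l1}. The norm $\|\xi_\lambda\|$ is nondecreasing in $\lambda$, as one sees by comparing the minimization problems of Lemma~\ref{lemma:Dual}(iv) for two values of $\lambda$. Hence the subgradient $u_r$ corresponds to some $\lambda\leq\lambda_1$, and \eqref{eq:Approx} puts this $\lambda$ in Case 1. By \eqref{eq:Case1},
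\begin{align*}
\E\langle u_r,g\rangle=\sqrt n\,\big(\vartheta(r)+o(1)\big)\qquad\text{uniformly for }|r-r_*|\leq\eta r_*.
\end{align*}

\textbf{Conclusion.} For $b=(1\pm\eta)r_*$ we obtain
\begin{align*}
\frac{d_t(b)-\omega(b)}{\sqrt n}\to\int_{r_*}^b\big(\vartheta(r)-\sqrt\kappa\big)\,dr>0.
\end{align*}
Apply both parts of Lemma~\ref{lemma:Loc} with $a=r_*$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:Sharp}}]
Let the errors be i.i.d.\ with a parabolic density $f_0$, for which \eqref{eq:HL} is an equality. Take $\C=\R^p$ and $0<\kappa<\rho-108/125$. Let $f_r$ be the convolution of $f_0$ with $N(0,r^2)$. Convolution does not increase the $L^2$-norm, so
\begin{align*}
\kappa=\vartheta^2(r_*)=12r_*^2\Big(\int f_{r_*}^2\Big)^2\leq\frac{108}{125}\,\frac{r_*^2}{\sigma^2}.
\end{align*}
Thus $r_*^2>\kappa\sigma^2/(\rho-\kappa)$. By Lemma~\ref{lemma:LS} and Example~\ref{ex:Free}, the right side is the limiting squared error of least squares with $\lfloor\rho n\rfloor$ observations.
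\end{proof}

\section{Proof of the localization lemma}\label{sec:ProofLoc}

\begin{proof}[\textbf{Proof of Lemma~\ref{lemma:Loc}}]
Define the closed convex set
\begin{align*}
S(T,t)=\{w\in T:N(P(\varepsilon+Gw))\leq t\}=\{w\in T:s_t(\varepsilon+Gw)\leq0\}.
\end{align*}
Put $x_0=21\sqrt{\log n}$, and fix $0<r\leq\ell$ with $\ell\geq1/n$. We first show that two implications hold with probability at least $1-12n^{-9}$, simultaneously for all $t\geq0$ and all $T$ in the family that meet $B(r)$:
\begin{itemize}
\item[(a)] if $d_t(r)\leq\omega(r)-x_0\ell$, then $S(T,t)$ meets $B(r)$;
\item[(b)] if $d_t(r)\geq\omega(r)+x_0\ell$, then $S(T,t)$ has no point with $r-\ell/n\leq\|w\|\leq r$.
\end{itemize}

\textbf{Reduction to finitely many sets.} Group the sets $T$ by the value of $j=\lfloor\omega(r)/\ell\rfloor\wedge n^2$. Within a group, let $T^-$ be the intersection of the sets $T\cap B(r)$, and let $T^+$ be the closure of their union. Since the family is nested, both are nonempty, compact and convex, and both are monotone limits of sequences from the group. Put $M^\pm=\max_{w\in T^\pm}\langle h,w\rangle$. Dominated convergence gives $\E M^-\geq j\ell$ and, for $j<n^2$, $\E M^+\leq(j+1)\ell$. Note also that for large $n$,
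\begin{align}\label{eq:Top}
d_0(r)\leq\sqrt n\,(2+r)\leq(n^2-x_0)\ell.
\end{align}
We use Lemma~\ref{lemma:CGMT} with $\Psi(w,u)=\langle u,\varepsilon\rangle-\max_{v\in A_t}\langle u,v\rangle$.

\textbf{Proof of (a).} Let $t$ be the smallest nonnegative number with $d_t(r)\leq(j+1-x_0)\ell$. For $j=n^2$ this is zero, by \eqref{eq:Top}. By monotonicity it suffices to show that $S(T^-,t)$ is nonempty. Take $S_w=T^-$ and let $S_u$ be the unit ball of $E$. Then $S(T^-,t)$ is empty exactly when $\Phi>0$, and
\begin{align*}
\phi=\min_{w\in T^-}\big(s_t(\varepsilon+\|w\|g)-\langle h,w\rangle\big)_+.
\end{align*}
For $\|w\|\leq r$, convexity and Jensen's inequality give
\begin{align*}
s_t(\varepsilon+\|w\|g)\leq s_t(\varepsilon)\vee s_t(\varepsilon+rg)\leq d_t(r)\vee s_t(\varepsilon+rg).
\end{align*}
So if $\phi>0$, then $s_t(\varepsilon+rg)$ or $-M^-$ exceeds its mean by at least $(x_0-1)\ell/2$. Both are $\ell$-Lipschitz. Hence $\Pp\{\Phi>0\}\leq4e^{-(x_0-1)^2/8}\leq4n^{-11}$.

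\textbf{Proof of (b).} By \eqref{eq:Top}, the hypothesis is never met for $j=n^2$. For $j<n^2$, let $t$ be the largest nonnegative number with $d_t(r)\geq(j+x_0)\ell$. Take $S_w=\{w\in T^+:\|w\|\geq r-\ell/n\}$, and let $S_u$ be the unit sphere of $E$. If there is no such $t$ or $S_w$ is empty, there is nothing to prove. Otherwise it suffices to show that $\Phi>0$. We have
\begin{align*}
\phi\geq s_t(\varepsilon+rg)-\ell\|g\|/n-M^+.
\end{align*}
The right side has mean at least $(x_0-2)\ell$ and is $\sqrt5\,\ell$-Lipschitz in $(g,h)$. Hence $\Pp\{\Phi\leq0\}\leq2e^{-(x_0-2)^2/10}\leq2n^{-11}$. Summing over the at most $n^2+1$ groups proves (a) and (b).

\textbf{Conclusion.} Apply (a) and (b) to all admissible pairs $(r,\ell)$ from the grid $\{k/n^2:1\leq k\leq n^3\}$. They hold simultaneously with probability at least $1-12n^{-3}\geq1-1/n$.

Suppose that \eqref{eq:Loc} holds, and let $\ell$ be the smallest grid point that is at least $a\vee b$. Then $1/n\leq\ell\leq2(a\vee b)$, so $x(a\vee b)\geq(x_0+1)\ell$. Rounding a radius to the grid changes $d_t$ by at most $n^{-3/2}\leq\ell$, and $\omega$ is nondecreasing. Round $a$ up to a grid point $a^+$. By (a), $S(T,t)$ meets $B(a^+)$. In particular, $S(T,t)$ contains every minimizer.

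If $b>a$, round $b$ down to a grid point $b^->a^+$. By (b), $S(T,t)$ has no point of norm $b^-$. Being convex, it lies in $B(b^-)$, and so it is compact. This proves (i).

If $b<a$, the convex function $d_t-\omega$ is smaller at $a$ than at $b$. It is therefore nonincreasing on $[r_0,b]$, and (b) applies at every grid point of that interval. Since $\ell/n\geq n^{-2}$, the set $S(T,t)$ has no point of norm less than $b-n^{-2}$. This proves (ii).
\end{proof}

\end{document}
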